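# A short proof of Ishida's criterion for transverse Kähler foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishida proved that the canonical foliation of a compact complex manifold with a maximal torus action is transverse Kähler if and only if the associated fan is polytopal. In that case every invariant transverse Kähler form has a moment map whose image is a normal polytope of the fan. We prove the whole theorem directly in the standard toric charts. One direction follows from radial monotonicity of the moment map. The other follows by taking a regularized maximum of Fubini–Study potentials. We use no Morse theory, convexity theorem, symplectic reduction or passage to LVMB manifolds.

## 1. Introduction

### Setting

Let $(M,J)$ be a compact connected complex manifold on which a compact torus $G$ acts effectively by biholomorphisms. Assume that the action is *maximal*: $\dim G+\dim G_x=\dim_{\mathbb R}M$ for some $x\in M$. Write $X_v$ for the vector field generated by $v\in\mathfrak g=\operatorname{Lie}G$, and put
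$$
\mathfrak h=\{u+iv\in\mathfrak g^{\mathbb C}: X_u+JX_v=0\},\qquad
\mathfrak g_J=\operatorname{Re}\mathfrak h,\qquad
q\colon\mathfrak g\to V:=\mathfrak g/\mathfrak g_J .
$$
The orbits of $\mathfrak g_J$ form the *canonical foliation* $\mathcal F$. The fan in the theorem comes from the following classification, which is part of the setting of Ishida's statement.

**Classification** ([I1]; see also [U, §4]). *There is a fan $\Delta$ in $\mathfrak g$, nonsingular for the lattice $\Lambda=\ker(\exp\colon\mathfrak g\to G)$, with the following properties. The map $q$ sends $\Delta$ bijectively onto a complete fan $\Sigma=q(\Delta)$ in $V$ and is injective on each cone. The group $H=\exp\mathfrak h\subset G^{\mathbb C}$ acts freely and properly on the toric variety $X(\Delta)$, and $M$ is equivariantly biholomorphic to $X(\Delta)/H$.*

Call a smooth closed real $2$-form $\omega$ on $M$ *transverse taming* if
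$$
\iota_Y\omega=0\quad\text{for }Y\in T\mathcal F,\qquad\qquad \omega(Y,JY)>0\quad\text{for }Y\notin T\mathcal F .
$$
It is *transverse Kähler* if it is also of type $(1,1)$. A *lifted moment map* of $\omega$ is a smooth map $\mu\colon M\to V^*$ such that
$$
d\langle\mu,q(v)\rangle=-\iota_{X_v}\omega\qquad(v\in\mathfrak g).
$$
Such a map is unique up to translation, and $q^*\circ\mu\colon M\to\mathfrak g^*$ is a moment map in the usual sense.

The *inner normal cone* of a full-dimensional polytope $P\subset V^*$ at $p_0\in P$ is
$$
\{y\in V:\langle p-p_0,y\rangle\ge0\text{ for all }p\in P\}.
$$
These cones form the *normal fan* of $P$. A fan is *polytopal* if it is the normal fan of a polytope.

**Theorem.** *The following are equivalent:*

1. *$\mathcal F$ admits a transverse Kähler form;*
2. *$\Sigma$ is polytopal;*
3. *$\mathcal F$ admits a transverse taming form.*

*More precisely:*

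**(A)** *Every $G$-invariant transverse taming form has a lifted moment map $\mu$, and $\mu(M)$ is a convex polytope with normal fan $\Sigma$.*

**(B)** *Every polytope with normal fan $\Sigma$ is the image of a lifted moment map of some $G$-invariant transverse Kähler form.*

The equivalences follow from (A) and (B). Indeed, (1)⇒(3) is trivial, and (B) gives (2)⇒(1). Since $G$ preserves $J$ and $T\mathcal F$, the average over $G$ of a transverse taming form is transverse taming, so (A) gives (3)⇒(2).

### Previous results

The equivalence (1)⇔(2), together with (A) for transverse Kähler forms, is Ishida's main theorem [I2, Theorems 1.4 and 5.7 in the arXiv version]. An LVMB manifold is LVM exactly when its fan is polytopal [B]. The theorem therefore settles the conjecture of Cupit-Foutou and Zaffran that an LVMB manifold is LVM if and only if $\mathcal F$ is transverse Kähler. They had proved this under a rationality assumption [CZ].

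Ishida's proof of (A) has four parts:

- a transverse equivariant Darboux theorem, which shows that the components of the moment map are Morse–Bott with even indices;
- a foliated Atiyah–Guillemin–Sternberg theorem, proved by induction using connectedness of level sets;
- an identification of the faces of the image through critical submanifolds;
- a computation of the first basic cohomology of certain LVMB manifolds, transferred to general $M$ through equivariant principal bundles.

More general presymplectic convexity theorems were later proved by Lin and Sjamaar [LS] and by Ratiu and Zung [RZ]. The later accounts [BZ2, P] refer to Ishida for (1)⇒(2), and I know of no shorter proof in the literature.

The implication (2)⇒(1) goes back to Loeb and Nicolau [LN] and Meersseman [M] for LVM manifolds; see [PUV, Proposition 4.4] for moment-angle manifolds. The construction, sketched in [I2], identifies the manifold with an intersection of real quadrics and restricts the flat Kähler form. It also realizes any given normal polytope. The general case again goes through principal bundles.

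### What is new

The contribution is the proof. Section 3 replaces all four parts above by one elementary argument in charts. Section 4 replaces the quadrics and the principal bundles by an explicit potential on $M$ itself. Section 3 never uses the $(1,1)$ condition, which gives the extra equivalence with (3).

Beyond the classification that defines $\Sigma$, we use only the standard affine charts of a smooth toric variety [F]. No result of [I2] is used. Its general convexity theorem for non-maximal actions is neither needed nor reproved here.

Several ingredients are classical. The study of a moment map along orbits of the complexified torus goes back to Atiyah [A]. Transverse charts like ours are used in [BZ1]. Logarithms of sums of monomials are standard toric potentials, and are used for irrational fans in [PUV, U]. Gluing by a regularized maximum is Richberg's technique, in the form given by Demailly [D, Chapter I, §5.E].

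## 2. Charts

Let $\lambda_1,\dots,\lambda_N\in\Lambda$ be the primitive generators of the rays of $\Delta$, and put $a_j=q(\lambda_j)$. The letters $I,K$ always denote index sets of maximal cones. Thus $(a_j)_{j\in I}$ is a basis of $V$, and the cones $\sigma_I=\sum_{j\in I}\mathbb R_{\ge0}a_j$ cover $V$.

Let $M^\circ$, $D_j$ and $M_I$ be the images in $M$ of the open orbit, the $j$-th invariant divisor, and the affine chart $U_I$ of $X(\Delta)$. The set $M^\circ$ is open, dense and connected. Each $D_j$ is a connected submanifold, and the open sets $M_I$ cover $M$. The orbit–cone correspondence gives
$$
M^\circ=M\setminus\bigcup_jD_j,\qquad M_I=M\setminus\bigcup_{j\notin I}D_j. \tag{2.1}
$$

Since $\mathfrak h$ is a complex subspace, $\operatorname{Im}\mathfrak h=\operatorname{Re}\mathfrak h=\mathfrak g_J$. Since the action is effective, $\mathfrak h\cap\mathfrak g=0$. Hence $\mathfrak g_J^{\mathbb C}=\mathfrak h\oplus\mathfrak g_J$ as real vector spaces.

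Fix $I$ and extend $(\lambda_j)_{j\in I}$ to a basis of $\Lambda$. This identifies $\mathfrak g$ with $\mathbb R^I\times\mathbb R^d$ and $U_I$ with $\mathbb C^I\times(\mathbb C^*)^d$. An element $\xi\in\mathfrak g^{\mathbb C}$ acts by coordinatewise multiplication by $e^{2\pi i\xi}$. The subspace $\mathfrak g_J=\ker q$ is complementary to $\mathbb R^I\times0$, so it projects isomorphically onto $\mathbb R^d$. Therefore
$$
\mathbb C^I\times\mathfrak g_J^{\mathbb C}\to U_I,\qquad (w,\zeta)\mapsto\exp(\zeta)\cdot(w,1),
$$
is a holomorphic covering. Its deck transformations translate $\zeta$ by real vectors and rotate the $w_j$. Dividing by $\mathfrak h$, we obtain a surjective local biholomorphism
$$
\mathbb C^I\times(\mathfrak g_J^{\mathbb C}/\mathfrak h)\to M_I .
$$
We compute on $M_I$ in these coordinates. We write $w_j=r_je^{i\theta_j}$, and $w=w^I$ when the chart needs to be named. The moduli $r_j$ are well-defined functions on $M_I$. The coordinates have three properties.

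**(C1)** *The leaves of $\mathcal F$ in $M_I$ are the images of the sets $\{w=\mathrm{const}\}$. Moreover, $M_I$ deformation retracts onto the single leaf $\{w=0\}$.*

Indeed, $\mathfrak g_J\cong\mathfrak g_J^{\mathbb C}/\mathfrak h$ acts by translations of the second factor. In particular, it acts locally freely and $\mathcal F$ is a holomorphic foliation. The retraction is induced by scaling the factor $\mathbb C^I$ of $U_I$, which commutes with $H$.

**(C2)** *For $j\in I$ we have $D_j\cap M_I=\{w_j=0\}$ and*
$$
X_{\lambda_j}=2\pi\,\partial_{\theta_j},\qquad -JX_{\lambda_j}=2\pi\,r_j\partial_{r_j}.
$$

This is immediate from the construction.

**(C3)** *There is a $G$-invariant map $L\colon M^\circ\to V$ such that, in every chart,*
$$
L=\sum_{j\in I}\log|w_j|^2\;a_j .
$$

Indeed, on $M^\circ=\mathfrak g^{\mathbb C}/(\Lambda+\mathfrak h)$ put $L(\xi)=-4\pi\,q(\operatorname{Im}\xi)$. This linear map kills $\mathfrak g$ and $\mathfrak g_J^{\mathbb C}$. The point $(w,\zeta)$ is represented by $\xi=\zeta+\sum_j\frac{\log w_j}{2\pi i}\lambda_j$, which gives the formula.

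## 3. From a form to a polytope: proof of (A)

Let $\omega$ be a $G$-invariant transverse taming form.

**Step 1: the moment map exists.** Fix $x_0\in M^\circ$. For $v\in\mathfrak g$, the form $-\iota_{X_v}\omega$ is closed by Cartan's formula, and it vanishes on $T\mathcal F$. By (C1), every loop in $M_I$ is homotopic to a loop in a leaf. So the form has a primitive on $M_I$, which we normalize to vanish at $x_0$.

These primitives agree on the connected set $M^\circ$, and hence on all overlaps by density. They define a function $h_v$ on $M$. It is linear in $v$ and zero for $v\in\mathfrak g_J$. Thus $\langle\mu,q(v)\rangle=h_v$ defines a lifted moment map.

**Step 2: monotonicity.** Put $\mu_j=\langle\mu,a_j\rangle$. The field $X_{\lambda_j}$ vanishes on the connected submanifold $D_j$, so $\mu_j$ equals a constant $b_j$ there. For any $I\ni j$, (C1) and (C2) give
$$
2\pi\,r_j\partial_{r_j}\mu_j=d\mu_j(-JX_{\lambda_j})=\omega(X_{\lambda_j},JX_{\lambda_j})>0\qquad\text{where }w_j\ne0 .
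$$
So $\mu_j$ increases strictly as $w_j$ moves out from $0$ along a ray, with the other coordinates fixed. Hence
$$
\mu_j=b_j\ \text{ on }D_j,\qquad \mu_j>b_j\ \text{ on }M_I\setminus D_j\qquad(j\in I). \tag{3.1}
$$

**Step 3: the image.** Consider the open convex set
$$
P^\circ=\{p\in V^*:\langle p,a_j\rangle>b_j\text{ for all }j\}.
$$
By (2.1) and (3.1), $\mu(M^\circ)=\mu(M)\cap P^\circ$. This nonempty set is closed in $P^\circ$, because $M$ is compact.

It is also open, because $\mu$ is a submersion on $M^\circ$. To see this, let $v=\sum_{j\in I}v_j\lambda_j\neq0$. The field $X_v=2\pi\sum v_j\partial_{\theta_j}$ is nowhere tangent to $\mathcal F$ on $M^\circ$, so $d\langle\mu,q(v)\rangle=-\iota_{X_v}\omega$ has no zeros there.

Hence $\mu(M^\circ)=P^\circ$. Taking closures gives
$$
\mu(M)=P:=\{p\in V^*:\langle p,a_j\rangle\ge b_j\text{ for all }j\}. \tag{3.2}
$$
This polyhedron is compact and has interior points, so it is a full-dimensional polytope.

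**Step 4: the normal fan.** Fix $I$, and let $(e^I_j)_{j\in I}$ be the basis of $V^*$ dual to $(a_j)_{j\in I}$. By (3.1), $\mu$ sends the leaf $\{w=0\}$ to the point $p_I=\sum_{j\in I}b_je^I_j$. By (3.2), the normal cone of $P$ at $p_I$ contains $\sigma_I$.

Again by (3.1), a point at which $w_j$ is the only nonzero entry of $w$ is sent to $p_I+\varepsilon e^I_j$ for some $\varepsilon>0$. So every $y$ in the normal cone satisfies $\langle e^I_j,y\rangle\ge0$ for all $j\in I$, that is, $y\in\sigma_I$.

Thus every $\sigma_I$ is a maximal cone of the normal fan of $P$. These cones cover $V$, so the normal fan is $\Sigma$. ∎

## 4. From a polytope to a form: proof of (B)

We first recall the regularized maximum. Fix a smooth probability density $\rho$ on $\mathbb R$ supported in $[0,1]$, and put
$$
\widetilde{\max}(t_1,\dots,t_\ell)=\int_{\mathbb R^\ell}\max_\nu\,(t_\nu+s_\nu)\,\prod_\nu\rho(s_\nu)\,ds .
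$$
The following properties are immediate from the formula.

- **(R1)** The function $\widetilde{\max}$ is smooth, convex, and nondecreasing in each variable.
- **(R2)** Adding $c$ to all variables adds $c$ to the value. In particular, the first partial derivatives sum to $1$.
- **(R3)** Variables smaller than $\max_\nu t_\nu-1$ can be omitted without changing the value.

**Step 1: the potential.** Let $P$ have normal fan $\Sigma$, and put $b_j=\min_{p\in P}\langle p,a_j\rangle$. Let $p_I$ be the vertex with normal cone $\sigma_I$. Then $\langle p_I,a_j\rangle-b_j$ is zero for $j\in I$ and positive for $j\notin I$. With $(e_j^I)$ the dual basis as above, put
$$
S_I=\{p_I\}\cup\{p_I+e^I_j:j\in I\}.
$$
Rescaling a form rescales its moment image, so we may replace $P$ by a large multiple. This multiplies the numbers $\langle p_I,a_j\rangle-b_j$ by a large factor and leaves the $e^I_j$ unchanged. We may therefore assume that, for all $I$ and all $p\in S_I$,
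$$
\langle p,a_k\rangle\ge b_k\ \text{ for all }k,\quad\text{with strict inequality if }k\notin I. \tag{4.1}
$$
On $M^\circ$ define
$$
\varphi_I=\log\sum_{p\in S_I}e^{\langle p,L\rangle}=\langle p_I,L\rangle+\log\bigl(1+|w^I|^2\bigr),
$$
where the second equality is (C3). Then set
$$
\varphi=\widetilde{\max}_I\,\varphi_I,\qquad \omega=\frac{i}{2\pi}\,\partial\bar\partial\varphi .
$$
The form $\omega$ is real, closed, $G$-invariant and of type $(1,1)$.

**Step 2: smooth extension.** Let $x\in M$, choose $K$ with $x\in M_K$, and write $w=w^K$. By (C3), the function $\langle p_K,L\rangle$ is pluriharmonic on $M^\circ$. Put $u_I=\varphi_I-\langle p_K,L\rangle$. By (R2),
$$
2\pi\omega=i\partial\bar\partial\psi,\qquad\text{where }\ \psi:=\varphi-\langle p_K,L\rangle=\widetilde{\max}_I\,u_I .
$$
For each $I$ there are two cases.

*Suppose $x\in M_I$.* By (2.1), $w_k(x)\ne0$ for all $k\in K\setminus I$. Since $p_I-p_K$ annihilates $a_k$ for $k\in I\cap K$,
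$$
u_I=\log\bigl(1+|w^I|^2\bigr)+\sum_{k\in K\setminus I}\langle p_I-p_K,a_k\rangle\log|w_k|^2 .
$$
So $u_I$ extends smoothly near $x$ and is constant along leaves. The last sum is pluriharmonic near $x$. Hence $i\partial\bar\partial u_I$ is the Fubini–Study form in the coordinates $w^I$, which is transverse Kähler by (C1).

*Suppose $x\notin M_I$.* By (2.1), $w_k(x)=0$ for some $k\in K\setminus I$. By (C3),
$$
e^{u_I}=\sum_{p\in S_I}\ \prod_{j\in K}|w_j|^{2(\langle p,a_j\rangle-b_j)} .
$$
By (4.1), all exponents are nonnegative, and the exponent of $|w_k|$ is positive in every term. So $u_I\to-\infty$ at $x$.

The function $u_K$ falls under the first case, so it is bounded near $x$. By (R3), all the $u_I$ of the second case can be omitted near $x$:
$$
\psi=\widetilde{\max}\,\bigl(u_I: x\in M_I\bigr). \tag{4.2}
$$
Thus $\psi$ and $\omega$ extend smoothly across $x$. Since $M^\circ$ is dense, the local extensions of $\omega$ agree. They define a closed $G$-invariant real $(1,1)$-form on $M$.

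**Step 3: positivity.** Let $m_I$ and $m_{II'}$ be the first and second partial derivatives of the regularized maximum in (4.2). The chain rule gives
$$
2\pi\omega=\sum_I m_I\;i\partial\bar\partial u_I+\sum_{I,I'}m_{II'}\;i\,\partial u_I\wedge\bar\partial u_{I'} .
$$
Every term annihilates $T\mathcal F$, since locally the $u_I$ depend only on $w$. By (R1) and (R2), the first sum is pointwise a convex combination of transverse Kähler forms. The second sum is semipositive, because $\widetilde{\max}$ is convex. Hence $\omega$ is transverse Kähler.

This completes the proof of the equivalences. It remains to identify the moment polytope of this particular form.

**Step 4: the moment polytope is $P$.** By construction $\varphi=F\circ L$ for a smooth function $F\colon V\to\mathbb R$. Put $\mu=(dF)\circ L\colon M^\circ\to V^*$ and $\mu_k=\langle\mu,a_k\rangle$. In the chart $M_K$, (C3) gives
$$
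\omega=\frac1{2\pi}\sum_{k\in K}d\mu_k\wedge d\theta_k,\qquad
\mu_k=\tfrac12\,r_k\partial_{r_k}\varphi=b_k+\tfrac12\,r_k\partial_{r_k}\psi\quad(k\in K).
$$
Since $\psi$ is smooth on $M_K$, the second formula shows that $\mu$ extends smoothly to $M$, with $\mu_k=b_k$ on $D_k$. The first formula and (C2) show that $\mu$ is a lifted moment map. By (3.2),
$$
\mu(M)=\{p:\langle p,a_k\rangle\ge b_k\text{ for all }k\}=P. \qquad ∎
$$
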